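\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ctor}{(\C^\times)^2}
\newcommand{\dd}{\partial}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\trop}{\operatorname{trop}}

\title[Log-inflection points from binomial equations]
{Log-inflection points of planar curves\\ from two binomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhalkin and Renaudineau proved that when curves in $\ctor$ degenerate to a
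smooth tropical curve, their log-inflection points tend to the midpoints of
its bounded edges, two to each midpoint. We give a short elementary proof.
The Cauchy--Binet formula shows that the two points over an edge are
asymptotic to the solutions of a pair of binomial equations, one for each
diagonal of the dual quadrilateral.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a complex Laurent polynomial in $z=(z_1,z_2)$ with zero set
$V_f\subset\ctor$. We write $z^j=z_1^{j_1}z_2^{j_2}$ for $j\in\Z^2$ and
$\dd_i=z_i\frac{\dd}{\dd z_i}$. At the non-singular points of $V_f$ (those
where $df\neq0$) one has the {\em logarithmic Gauss map}
$$\gamma_f=(\dd_1f:\dd_2f)$$
with values in $\CP^1$ (see \cite{Ka}).

\begin{definition}
A non-singular point of $V_f$ is a {\em log-inflection point} if the
differential of $\gamma_f$ along $V_f$ vanishes there. The set of such points
is written $\rho V_f$.
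\end{definition}

We work in the setting of \cite{MR}. A {\em scaled sequence} is a family
$f_t=\sum_j a_{j,t}z^j$, $t\in A$, of Laurent polynomials with exponents in a
fixed finite set, together with a function $\alpha:A\to\R$ unbounded from
above. All limits are taken as $\alpha(t)\to+\infty$, and no regularity in
$t$ is assumed. The sequence {\em converges tropically} if all the limits
$$a_j^{\trop}=\lim\log_{\alpha(t)}|a_{j,t}|\ \in\R\cup\{-\infty\}$$
exist. Its {\em limiting Newton polygon} $\Delta$ is the convex hull of the
exponents $j$ with finite $a_j^{\trop}$. Put $B=\Delta\cap\Z^2$,
$V_t=V_{f_t}$, and
$$\ell_j(x)=a_j^{\trop}+\langle j,x\rangle,\qquad
\Log_{\alpha}(z)=(\log_\alpha|z_1|,\log_\alpha|z_2|).$$
The sets $\Log_{\alpha(t)}(V_t)$ converge on compact subsets of $\R^2$ to the
corner locus $C$ of $\max_j\ell_j$, the {\em tropical limit} of $V_t$.

The graph $C$ is dual to a subdivision of $\Delta$ (see e.g. \cite{BIMS}). A
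vertex or an edge of $C$ corresponds to the convex hull of those $j$ for which
$\ell_j$ is maximal on it, and the unbounded edges correspond to the segments
in the boundary of $\Delta$. The curve $C$ is {\em smooth} if $\Delta$ is
subdivided into triangles of area $\frac12$. The only lattice points of such a
triangle are its vertices. So for smooth $C$ exactly three of the $\ell_j$ are
maximal at each vertex, and $a_j^{\trop}$ is finite for all $j\in B$. Let
$\rho C$ be the set of midpoints of the bounded edges of $C$.

The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Mikhalkin--Renaudineau {\cite[Theorem 3]{MR}}]\label{main}
Let $(f_t,\alpha)$ be a tropically convergent scaled sequence with smooth
tropical limit $C$, such that $f_t$ has Newton polygon $\Delta$ for large
$\alpha(t)$. Then for large $\alpha(t)$ the curve $V_t$ is non-singular, and
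$\rho V_t$ consists of two distinct points for each bounded edge $E$ of $C$.
The images of these two points under $\Log_{\alpha(t)}$ tend to the midpoint
of $E$.

In particular, $\Log_{\alpha(t)}(\rho V_t)\to\rho C$ in the Hausdorff metric,
and for large $\alpha(t)$ exactly two points of $\rho V_t$ lie over a small
neighborhood of each point of $\rho C$.
\end{theorem}

The proof also says where the two points are. Let $[v_1,v_2]$ be the segment
dual to a bounded edge $E$, and let $v_1v_2v_3$ and $v_1v_2v_4$ be the
triangles adjacent to it. Write $M_i=a_{v_i,t}z^{v_i}$. We show that the
log-inflection points over $E$ agree, up to a factor $1+o(1)$ in each
coordinate, with the two solutions of
\begin{equation}\label{binomial}
M_1+M_2=0,\qquad M_3+M_4=0.
\end{equation}
The first equation is the leading part of $f_t=0$. The second comes from the
leading part of the logarithmic Hessian of $f_t$.

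Two earlier proofs are known to us. The one in \cite{MR} takes the tropical
limit of the graph of $\gamma_{f_t}$, re-embeds it in a space of higher
dimension and studies the local degrees of the resulting tropical map. It
relies on a compactness theorem for tropical limits, the
Bernstein--Kouchnirenko formula, the pair-of-pants decomposition and the
Riemann--Hurwitz formula. Closer to ours is the proof of Lang and Renaudineau
\cite[Sections 3 and 4]{LR}, who already locate the points by solving an
explicit pair of equations asymptotically. They count the points by the
Riemann--Hurwitz formula in a toric degeneration, and find their asymptotics,
arguments included, by the Newton--Puiseux theorem for space curves. Their
result allows singular $C$, which we do not treat, but it concerns generic
Viro polynomials, whose coefficients are monomials in $t$. Ordinary inflection
points were studied tropically through the Hessian by Brugall\'e and L\'opez
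de Medrano \cite{BL}.

Beyond the duality recalled above, our proof uses only the Cauchy--Binet
formula and the inverse function theorem. The Cauchy--Binet expansion of the
Hessian is known from the theory of toric residues (see
\cite[Proposition 1.2]{CDS} and \cite[Section 4]{Bo}). What we add is that at
most two of its terms matter along an entire edge. This one estimate locates
the log-inflection points, counts them, and excludes them from the vertices
and from infinity. Neither the degree of $\gamma_{f_t}$ nor the topology of
$V_t$ is needed.

\section{The case of real coefficients}

If $f_t$ is real, then the two log-inflection points over a bounded edge $E$
are either both real or conjugate to each other. In the first case $E$ is
called {\em $V_t$-twisted}. The system \eqref{binomial} also gives the sign
rule obtained in \cite[Section 2]{MR} for patchworking polynomials.

\begin{proposition}\label{real}
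In the situation of Theorem \ref{main}, suppose that the $f_t$ are real, and
let $\sigma_i$ be the sign of $a_{v_i,t}$. For large $\alpha(t)$ the edge $E$
is $V_t$-twisted exactly in the following cases:
\begin{itemize}
\item $v_3\equiv v_4\pmod 2$ and $\sigma_3\sigma_4<0$;
\item $v_3\not\equiv v_4\pmod 2$ and $\sigma_1\sigma_2\sigma_3\sigma_4>0$.
\end{itemize}
\end{proposition}

\section{First properties of the logarithmic Hessian}

Write $f=\sum_{j\in B}m_j$, where $m_j=a_jz^j$. The {\em logarithmic Hessian}
of $f$ is
$$H_f=\det\begin{pmatrix}
f&\dd_1f&\dd_2f\\
\dd_1f&\dd_1\dd_1f&\dd_1\dd_2f\\
\dd_2f&\dd_1\dd_2f&\dd_2\dd_2f
\end{pmatrix}.$$

\begin{proposition}\label{hessian}
The solutions of $f=H_f=0$ in $\ctor$ are the singular points and the
log-inflection points of $V_f$. Moreover,
\begin{equation}\label{CB}
H_f=\sum_{T}\bigl(2\Area(T)\bigr)^2\prod_{j\in T}m_j,
\end{equation}
where $T$ runs over the non-collinear three-element subsets of $B$ and
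$\Area(T)$ is the area of the triangle spanned by $T$.
\end{proposition}

\begin{proof}
At a singular point the first row of the matrix vanishes. At a non-singular
point the tangent line of $V_f$ is spanned by
$D=(\dd_2f)\dd_1-(\dd_1f)\dd_2$. So $\gamma_f$ is critical there if and only
if
$$(\dd_1f)\,D(\dd_2f)-(\dd_2f)\,D(\dd_1f)=0.$$
When $f=0$, the left-hand side is the expansion of $H_f$ along its first row.

The matrix defining $H_f$ equals $P\operatorname{diag}(m_j)P^{\top}$, where
$P$ has the columns $(1,j_1,j_2)^\top$, $j\in B$. The $3\times3$ minor of $P$
indexed by a triple $T$ is $\pm2\Area(T)$, so \eqref{CB} is the Cauchy--Binet
formula.
\end{proof}

\begin{example}
Let $f_t=1+z_1+z_2+t^{-1}z_1z_2$ and $\alpha(t)=t>1$. The only bounded edge
joins $(0,0)$ to $(1,1)$. By \eqref{CB},
$$H_{f_t}=z_1z_2\bigl(1+t^{-1}(z_1+z_2+z_1z_2)\bigr).$$
Hence $f_t=H_{f_t}=0$ is equivalent to $z_1+z_2=1+t^{-1}z_1z_2=0$, which is
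exactly \eqref{binomial}. The log-inflection points are
$\pm(\sqrt t,-\sqrt t)$, and both lie over $(\frac12,\frac12)$.
\end{example}

\section{The logarithmic Hessian along an edge}\label{edge}

From now on $f_t$ is as in Theorem \ref{main}, and $m_j=a_{j,t}z^j$. Fix an
edge $E$ of $C$, bounded or not, and an endpoint $q$ of $E$. Let $[v_1,v_2]$
be dual to $E$ and let $v_1v_2v_3$ be dual to $q$. As $v_2-v_1$ and $v_3-v_1$
form a basis of $\Z^2$, there is $u\in\Z^2$ such that the {\em height}
$h(j)=\langle j-v_1,u\rangle$ satisfies
$$h(v_1)=h(v_2)=0,\qquad h(v_3)=1.$$
If $E$ is bounded, then $h(v_4)=-1$, because the triangle $v_1v_2v_4$ has area
$\frac12$ and lies on the other side of $[v_1,v_2]$. If $E$ is unbounded, then
$h\geq0$ on $B$. In that case there is no $v_4$, and we put $M_4=0$.

For $j\in B$ set
$$d_j(s)=(\ell_{v_1}-\ell_j)(q-su)=d_j(0)+s\,h(j).$$
The edge $E$ consists of the points $q-su$ at which all $d_j(s)$ are
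non-negative. These are given by $0\leq s\leq L$ for some $L\in(0,+\infty]$,
and
\begin{equation}\label{four}
d_{v_1}(s)=d_{v_2}(s)=0,\qquad d_{v_3}(s)=s,\qquad d_{v_4}(s)=L-s.
\end{equation}
We call the part $0\leq s\leq L/2$ of $E$ a {\em half-edge}. It is all of $E$
when $E$ is unbounded, so $C$ is the union of finitely many half-edges.

\begin{proposition}\label{estimate}
Let $t$ run through a sequence with $\alpha(t)\to+\infty$, and let
$z_t\in\ctor$ satisfy $\Log_{\alpha(t)}(z_t)=q-s_tu+o(1)$ with
$0\leq s_t\leq L/2$. Then at $z_t$ we have
\begin{equation}\label{H}
\frac{H_{f_t}}{M_1M_2M_3}=1+\frac{M_4}{M_3}+o(1).
\end{equation}
If $E$ is bounded and $s_t\to L/2$, then also
\begin{equation}\label{f}
\frac{f_t}{M_1}=1+\frac{M_2}{M_1}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
The difference $\log_{\alpha(t)}|m_j(z)|-\ell_j(\Log_{\alpha(t)}(z))$ does not
depend on $z$ and tends to $0$. So, whether or not $s_t$ is bounded, at $z_t$
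we have
\begin{equation}\label{size}
|m_j/M_1|=\alpha(t)^{-d_j(s_t)+o(1)}.
\end{equation}

Let $j\in B$ be none of the $v_i$. Then $\ell_j$ is not maximal at any
endpoint of $E$, so $d_j(0)>0$, and $d_j(L)>0$ if $E$ is bounded. Choose a
real $\delta>0$ smaller than $L/2$ and than all these numbers. For
$0\leq s\leq L/2$ we get
\begin{equation}\label{gap}
d_j(s)\geq s\,|h(j)|+\delta.
\end{equation}
This is clear if $h(j)\geq0$. If $h(j)<0$, then $E$ is bounded and
$d_j(s)=d_j(L)+(L-s)|h(j)|$ with $L-s\geq s$. By \eqref{four}, the points
$v_i$ themselves satisfy \eqref{gap} without the term $\delta$.

The triples $\{v_1,v_2,v_3\}$ and $\{v_1,v_2,v_4\}$ contribute
$M_1M_2(M_3+M_4)$ to \eqref{CB}. Every other non-collinear triple $T$
satisfies
$$\sum_{j\in T}d_j(s)\geq s+\delta.$$
Indeed, if $T$ contains a point other than the $v_i$, this follows from
\eqref{gap}, since $|h|\geq1$ at some point of $T$. Otherwise $T$ contains
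both $v_3$ and $v_4$, and the sum is $L\geq s+\delta$. By \eqref{size}, the
term of $T$ divided by $M_1M_2M_3$ has modulus at most
$\alpha(t)^{-\delta+o(1)}$. This proves \eqref{H}.

Finally, \eqref{f} follows from \eqref{size}, as $d_j(L/2)>0$ for
$j\neq v_1,v_2$.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{real}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_t=\{f_t=H_{f_t}=0\}\subset\ctor$, and let
$$K=\{y\in\ctor\ |\ \tfrac12\leq|y_1|,|y_2|\leq2\}.$$
Points of $\ctor$ are multiplied coordinatewise.

\smallskip
{\em Each bounded edge $E$ gives two points of $Z_t$.}
Since $h(v_3)-h(v_4)=2$, we have $\det(v_2-v_1,v_4-v_3)=\pm2$. Thus the
homomorphism $y\mapsto(y^{v_2-v_1},y^{v_4-v_3})$ is an unramified double
covering of $\ctor$. It follows that \eqref{binomial} has two solutions, and
that
$$G(y)=(1-y^{v_2-v_1},\ 1-y^{v_4-v_3})$$
has exactly two zeros. Both zeros are non-degenerate, and both lie in
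$\{\pm1\}^2$, hence in the interior of $K$.

Let $\zeta_t=\zeta_t^E$ be a solution of \eqref{binomial}. The functions
$\ell_{v_1}-\ell_{v_2}$ and $\ell_{v_3}-\ell_{v_4}$ are $o(1)$ at
$\Log_{\alpha(t)}(\zeta_t)$. They are affine coordinates on $\R^2$, and by
\eqref{four} they vanish at the midpoint of $E$. So
$\Log_{\alpha(t)}(\zeta_ty)$ tends to this midpoint, uniformly for $y$ in any
compact set. Proposition \ref{estimate} with $s_t=L/2$ now shows that
$$G_t(y)=\Bigl(\frac{f_t}{M_1},\ \frac{H_{f_t}}{M_1M_2M_3}\Bigr)(\zeta_ty)
\ \longrightarrow\ G(y)$$
uniformly on compact subsets of $\ctor$. The maps are holomorphic, so their
derivatives converge too. By the inverse function theorem, for large
$\alpha(t)$ the map $G_t$ has exactly one zero in a small ball around each
zero of $G$. These zeros are non-degenerate and tend to those of $G$. There is
no zero of $G_t$ in the rest of $K$, where $G$ is bounded away from $0$. Thus
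$Z_t\cap\zeta_tK$ consists of exactly two points, and $df_t\neq0$ at both.

\smallskip
{\em There are no other points in $Z_t$ for large $\alpha(t)$.}
Suppose that, along a sequence with $\alpha(t)\to+\infty$, there are points
$z_t\in Z_t$ lying in none of the sets $\zeta_t^EK$. As $f_t(z_t)=0$, the
moduli of the two largest monomials at $z_t$ differ by a factor of at most
$\#B$. So the two largest values of the $\ell_j$ at $\Log_{\alpha(t)}(z_t)$
differ by $o(1)$, and this point is at distance $o(1)$ from $C$. After passing
to a subsequence, it is at distance $o(1)$ from a fixed half-edge of some edge
$E$, and Proposition \ref{estimate} applies.

By \eqref{H} we have $M_4/M_3\to-1$ at $z_t$. In particular $M_4\neq0$, so $E$
is bounded. By \eqref{four} and \eqref{size},
$$|M_4/M_3|=\alpha(t)^{2s_t-L+o(1)},$$
hence $s_t\to L/2$. Now \eqref{f} gives $M_2/M_1\to-1$. The system
\eqref{binomial} is the same for both half-edges of $E$, so these two limits
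say that $y_t=z_t/\zeta_t^E$ satisfies $y_t^{v_2-v_1}\to1$ and
$y_t^{v_4-v_3}\to1$. Then both coordinates of $y_t$ tend to $1$ in modulus,
and eventually $y_t\in K$. This is a contradiction.

\smallskip
We conclude that $df_t\neq0$ on all of $Z_t$. By Proposition \ref{hessian},
$V_t$ is non-singular and $\rho V_t=Z_t$. The theorem follows, since each set
$\Log_{\alpha(t)}(\zeta_t^EK)$ shrinks to the midpoint of $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
Conjugation preserves the pair $Z_t\cap\zeta_tK$ and the pair of solutions of
\eqref{binomial}. These pairs agree up to factors $1+o(1)$, while the two
solutions of \eqref{binomial} differ by the sign of at least one coordinate.
So for large $\alpha(t)$ conjugation acts on both pairs in the same way, and
it suffices to decide when the solutions of \eqref{binomial} are real.

Since $h(v_3)+h(v_4)=0$, we have $v_3+v_4-2v_1=k(v_2-v_1)$ with $k\in\Z$, and
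$k$ is even if and only if $v_3\equiv v_4\pmod2$. The monomials
$X=z^{v_2-v_1}$ and $Y=z^{v_3-v_1}$ are coordinates on $\ctor$ defined over
$\R$. In them \eqref{binomial} reads
$$X=-\frac{a_{v_1,t}}{a_{v_2,t}},\qquad
Y^2=-\frac{a_{v_4,t}}{a_{v_3,t}}\,X^k.$$
The solutions are real if and only if
$\sigma_3\sigma_4(-\sigma_1\sigma_2)^k<0$, as claimed.
\end{proof}

\begin{remark}
As in \cite{MR}, we defined $\Delta$ through the limits of the coefficients.
One could assume instead only that $\Log_{\alpha(t)}(V_t)$ converges to a
smooth tropical curve $C$, given by a tropical polynomial $F$ with the same
Newton polygon $\Delta$ as the $f_t$. This is no more general. Scale $f_t$ so
that $\max_j|a_{j,t}|=1$, and let $b\in[-\infty,0]^B$ be a limit point of
$(\log_{\alpha(t)}|a_{j,t}|)_{j\in B}$. Then
$F'(x)=\max_j(b_j+\langle j,x\rangle)$ has corner locus $C$. Since
$\R^2\setminus C$ has $\#B$ components, each $j\in B$ is the gradient of $F'$
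on one of them. Hence all segments of the subdivision defined by $F'$ are
primitive, and the gradients of $F'$ and $F$ have the same jump across every
edge of $C$. So $F'-F$ is affine, and it is constant because $F$ and $F'$ have
the same finite set of gradients. Together with $\max_jb_j=0$ this determines
$b$. Thus the limit point is unique, and $f_t$ converges tropically.
\end{remark}

\end{document}
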